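\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\lessapprox}

\begin{document}

\title[Pointwise proximity of integrable and non-integrable NLS dynamics]{On the pointwise proximity of integrable and non-integrable nonlinear Schr\"odinger dynamics over all polynomial time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the focusing cubic nonlinear Schr\"odinger (NLS) equation on the line with its non-integrable generalizations, for data of size $\ve$ in $H^1(\R)$ with no localization assumption. Hennig, Karachalios, Mantzavinos, Cuevas-Maraver and Stratis bounded the pointwise distance of the two solutions by $C\ve^3(1+t)$, which is informative for $t\ll\ve^{-2}$. We prove that this distance is at most $\ve^{2-\theta}$ for $t\le\ve^{-N}$, for every $N$ and every $\theta>0$, once $\ve$ is small. The result covers all smooth nonlinearities, in particular the saturable one, and all powers from the quintic upwards. In $L^q$, $q>2$, the bound is $\ve^{2-2/q-\theta}$. Bright solitons show that these exponents are optimal and that no such closeness holds in $L^2$. The proof confines the nonlinear effects to a time-independent set of frequencies of measure at most $\ve^{2-\theta}$.
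\end{abstract}

\maketitle

\section{Introduction and main results}

An integrable model is useful to the extent that its predictions survive a change of the equation. A basic instance of this question of structural stability is the comparison of the focusing cubic NLS equation
\begin{equation}\label{NLS}
iu_t+\nu u_{xx}+\mu|u|^2u=0,\qquad \nu,\mu>0,
\end{equation}
with the generally non-integrable equation
\begin{equation}\label{NI}
iU_t+\nu U_{xx}+\gamma F(|U|^2)U=0,\qquad \gamma>0.
\end{equation}
Here $x\in\R$, and the real function $F\in C^1[0,\infty)$ satisfies
\begin{equation}\label{F}
F(0)=0,\qquad |F'(s)|\le Ks^{p-1}\quad\text{for some } p\ge1,\ K>0.
\end{equation}
The main examples are the power nonlinearity $F(s)=s^p$ and the saturable nonlinearity, which after normalization is $F(s)=s/(1+s)$.

Hennig, Karachalios, Mantzavinos, Cuevas-Maraver and Stratis \cite{HKMCS} considered data $u_0,U_0$ of size $O(\ve)$ and at distance $O(\ve^3)$ in $H^1(\R)$. They proved that
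\begin{equation}\label{old}
\|u(t)-U(t)\|_{L^\infty}\le C\|u(t)-U(t)\|_{H^1}\le C\ve^3(1+t).
\end{equation}
At $t\sim\ve^{-2}$ this bound reaches the size of the solutions themselves. Our main result is that pointwise proximity lasts longer than any power of $1/\ve$.

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{F}, and suppose that either $F$ is $C^\infty$ on some interval $[0,s_0]$ or $p\ge2$. Given $N\ge1$, $0<\theta<1$ and $C_0>0$, there is $\ve_0>0$ with the following property. If $0<\ve\le\ve_0$ and
\[
\|u_0\|_{H^1}\le C_0\ve,\qquad \|U_0\|_{H^1}\le C_0\ve,\qquad \|u_0-U_0\|_{L^2}\le C_0\ve^3,
\]
then the solutions of \eqref{NLS} and \eqref{NI} satisfy
\begin{equation}\label{new}
\sup_{0\le t\le\ve^{-N}}\|u(t)-U(t)\|_{L^q(\R)}\le\ve^{2-\frac2q-\theta},\qquad 2<q\le\infty.
\end{equation}
Moreover, there is a set $E\subset\R$ with $|E|\le\ve^{2-\theta}$ such that
\[
\sup_{0\le t\le\ve^{-N}}\|\wh u(t)-\wh U(t)\|_{L^2(\R\setminus E)}\le\ve^{1+\theta/2}.
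\]
\end{theorem}

The exponent in \eqref{new} cannot be improved, even for identical data.

\begin{theorem}\label{sharp}
Let $F$ satisfy \eqref{F}, and let $\gamma F(s)-\mu s=\beta s^k+o(s^k)$ as $s\to0$, with $\beta\ne0$ and an integer $k\ge1$. There are $c,C>0$ such that, for every small $\ve$, some datum $u_0=U_0$ with $\|u_0\|_{H^1}\le C\ve$ and some time $0<t\le C\ve^{-4k}$ give
\[
\|u(t)-U(t)\|_{L^q(\R)}\ge c\,\ve^{2-\frac2q},\qquad 2\le q\le\infty.
\]
\end{theorem}

Theorem \ref{sharp} applies to all powers $p>1$ and to the saturable nonlinearity. For $q=2$, it shows that the $H^1$ closeness in \eqref{old} does not extend to the time scales of Theorem \ref{main}, and that the set $E$ cannot be omitted.

Rescaling $x$ and the amplitude, we take $\nu=\mu=1$ from now on. Both equations then have the form
\begin{equation}\label{G}
iU_t+U_{xx}+G(|U|^2)U=0,
\end{equation}
with $G$ satisfying \eqref{F}. Theorem \ref{main} follows from a statement about this single equation, in which the sign of $G$ plays no role.

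\begin{theorem}\label{lin}
Let $G$ satisfy \eqref{F} and be $C^\infty$ on some interval $[0,s_0]$. Let $N\ge1$ and $0<\theta<1$. There are $\ve_0,C>0$ such that the following holds whenever $\|U_0\|_{H^1}\le\ve\le\ve_0$. With $L=\log(1/\ve)$, there is an open set $\Omega$ with $|\Omega|\le\ve^{2-\theta}L^C$ such that, for $0\le t\le\ve^{-N}$,
\[
\big\|\wh U(t)-e^{-it\xi^2}\wh U_0\big\|_{L^2(\R\setminus\Omega)}\le\ve^{1+\theta}L^C,
\qquad
\big\|\wh U(t)-e^{-it\xi^2}\wh U_0\big\|_{L^1(\R)}\le\ve^{2-\theta/2}L^C.
\]
\end{theorem}

These bounds do not come from decay. For instance, by Theorem \ref{lin}, the datum $\ve e^{-it_*\p_x^2}\phi$ with a fixed $\phi\neq0$ produces a solution of amplitude comparable to $\ve$ at any prescribed time $t_*\le\ve^{-N}$.

Let us compare with earlier work. Standard tools already improve on \eqref{old}. Strichartz estimates on intervals of length $c\ve^{-4}$ give $\|U\|^3_{L^{12}([0,t];L^3)}\le C\ve^3(1+\ve^4t)^{1/4}$. The dispersive estimate then bounds the Duhamel term in $L^\infty$ by $C\ve^3t^{1/4}(1+\ve^4t)^{1/4}$. This is $O(\ve^2)$ up to $t\sim\ve^{-4}$, and it ceases to be informative at $t\sim\ve^{-6}$.

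The closest long-time result known to us for non-localized data is due to Ifrim and Tataru \cite{IT2}, following their global theory of the defocusing case \cite{IT1}. For a general class of cubic flows, including focusing ones, they obtain an $L^2$ bound up to times $c\ve^{-8}$, and Strichartz and bilinear bounds on intervals of length $\ve^{-6}$. Their flows need not have conservation laws, whereas our argument depends on the exact conservation of mass and momentum. For \emph{weighted} data, global asymptotics are known: see \cite{HN} for small data, and \cite{DZ,CLT} for perturbations of the defocusing cubic equation. Those settings exclude solitons, while a small ball of $H^1$ contains arbitrarily many, with arbitrary positions and a wide range of velocities. That the Duhamel term behaves better than the free evolution on bounded time intervals is familiar from the study of dispersive blow-up \cite{BPSS}.

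We treat only zero boundary conditions on the line. For later work on the nonzero backgrounds also considered in \cite{HKMCS}, see \cite{HKMM,Ath}. The non-smooth powers $1<p<2$ are not covered by Theorem \ref{main}.

The proof does not attempt to follow the solitons. We enclose the frequencies at which $|\wh U|^2$ is concentrated in intervals, called blocks, and absorb all interactions inside a block into a linear flow. The remaining interactions involve waves of different velocities and obey bilinear estimates. The main difficulty is that the blocks could drift in frequency. We exclude this by using the conservation of mass and momentum within each block. As a result, enlarging the blocks by a logarithmic factor extends the time of validity by a power of $1/\ve$, and this step can be iterated.

Several tools are borrowed. The use of frequency-localized bilinear bounds in place of decay follows \cite{IT1,IT2}. Lemma \ref{bil} is an interaction Morawetz estimate in the spirit of \cite{PV}, proved by the Putnam--Kato positive commutator method. The expansion \eqref{RM} is the Rademacher--Menshov device, used as in the transfer principle for $U^2$ spaces \cite{HHK}. Lemma \ref{stab} was suggested by partial balayage \cite{GS}.

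\medskip\noindent
\textbf{Structure of the paper.} Section \ref{s2} decomposes the nonlinearity and introduces the block flow. Section \ref{s3} contains the bilinear estimates and the almost conservation laws. The induction and the proofs of Theorems \ref{lin} and \ref{main} are in Section \ref{s4}. Theorem \ref{sharp} is proved in Section \ref{s5}.

\section{Frequency blocks and their linear dynamics}\label{s2}

We recall that, for $G$ satisfying \eqref{F} and small $\ve$, data with $\|U_0\|_{H^1}\le\ve$ produce a global solution $U\in C(\R;H^1)$ of \eqref{G} which conserves mass and energy \cite{Caz}. In particular,
\begin{equation}\label{ap}
\|U(t)\|_{H^1}+\|\wh U(t)\|_{L^1}\le C\ve,\qquad t\in\R.
\end{equation}
Until the proof of Theorem \ref{lin} is complete, we fix $G,N,\theta,U$ as in that theorem and take $\ve$ sufficiently small.

\medskip\noindent
\textbf{Notation.} We write $X\lesssim Y$ for $X\le CY$, and $X\la Y$ for $X\le CL^CY$, where $C=C(G,N,\theta)$. The Fourier transform is unitary, and $\langle v,w\rangle=\int v\bar w$. Fourier multipliers are identified with their symbols, and $P_E$ is the multiplier $\mathbf 1_E$. For a function $m\ge0$ we write $m(E)=\int_Em$. We set
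\[
\rho_t=|\wh U(t)|^2,\qquad T=\ve^{-N},\qquad \eta=\ve^\theta.
\]
Let $r_0$ be the power of $2$ in $(\ve^{10N}/2,\ve^{10N}]$, and let $r_1=1/r_0$. All time intervals $J$ lie in $[0,T]$.

\medskip\noindent
\textbf{Decomposition of the nonlinearity.} Fix an integer $n_0\ge5N$. By Taylor's formula and \eqref{ap},
\[
G(|U|^2)U=\sum_{n=2}^{n_0}c_n|U|^{2n-2}U+O_{L^2}(r_0),\qquad c_n\in\R.
\]
Let $\Gamma=\{\xi_1-\xi_2+\dots-\xi_{2n}=0\}$. For a bounded function $\psi$ on $\R^{2n}$, define
\[
\Lambda_\psi(v_1,\dots,v_{2n})=(2\pi)^{1-n}\int_\Gamma\psi\prod_{j\text{ odd}}\wh v_j(\xi_j)\prod_{j\text{ even}}\overline{\wh v_j(\xi_j)}\,d\xi_1\cdots d\xi_{2n-1},
\]
and define the operator $A_\psi=A_\psi(t)$ by $\langle A_\psi v,w\rangle=\Lambda_\psi(v,U,\dots,U,w)$. For $\psi=1$ it is multiplication by $|U|^{2n-2}$. It is self-adjoint if $\psi$ is real and symmetric. If $\psi$ is supported in $Q^{2n}$ for an interval $Q$, then $A_\psi=P_QA_\psi P_Q$, and Young's inequality gives
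\begin{equation}\label{young}
\|A_\psi\|_{L^2\to L^2}\lesssim\|\psi\|_\infty\|\wh U\|_{L^1(Q)}^{2n-2}\lesssim\|\psi\|_\infty\min\{1,|Q|\rho_t(Q)\}.
\end{equation}

A \emph{tile} is a pair $I=(a,r)$, where $r=r_I\in[r_0,r_1]$ is a power of $2$ and $a\in r\mathbb Z$. We put $I^*=[a-5r,a+5r]$. There are $O(L)$ scales, and at each scale the intervals $I^*$ have bounded overlap.

Take a smooth nonincreasing $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take a smooth $\varphi\ge0$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\varphi(\cdot-j)=1$. Let $\xi_{\rm av}$ be the mean of $\xi_1,\dots,\xi_{2n}$, let $d=(\sum_j(\xi_j-\xi_{\rm av})^2)^{1/2}$, and set
\[
\psi_I^n=\varphi\Big(\frac{\xi_{\rm av}-a}r\Big)\big[\chi(d/r)-\chi(2d/r)\big],\qquad A_I=\sum_{n=2}^{n_0}c_nA_{\psi^n_I},
\]
where the term $\chi(2d/r)$ is omitted if $r=r_0$. The symbol $\psi^n_I$ is nonnegative, symmetric, smooth at scale $r$, and supported in $[a-3r,a+3r]^{2n}$. If the supports of two such symbols meet, their scales differ by a factor of at most $4$.

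We have $\sum_I\psi_I^n=\chi(d/r_1)$. On $\Gamma$ this equals $1$ unless $|\xi_j|\gtrsim r_1$ for some $j<2n$. Placing that factor in $L^2$ and using \eqref{ap}, we obtain
\begin{equation}\label{tiles}
\Big(i\p_t+\p_x^2+\sum_IA_I\Big)U=O_{L^2}(r_0).
\end{equation}

Fix a large constant $R=R(n_0)$. For a tile $I=(a,r)$, put $b=r/R$ and $W(y)=r/(1+r^2y^2)$. For $\zeta\in b\mathbb Z$, let $\pi_\zeta$ be the multiplier $\varphi((\xi-\zeta)/b)$. The interaction of a function $v$ with $U$ is measured by the seminorm
\begin{equation}\label{semi}
\|v\|_{I,J}^2=\sum_{\zeta,\zeta'}\int_J\iint|\pi_\zeta v(x,t)|^2\,|\pi_{\zeta'}U(x',t)|^2\,W(x-x')\,dx\,dx'\,dt.
\end{equation}
The sum runs over the $O(1)$ pairs $\zeta,\zeta'\in b\mathbb Z\cap[a-4r,a+4r]$ with $|\zeta-\zeta'|\ge10b$. Note that \eqref{semi} is additive in $J$.

\begin{lemma}\label{multi}
If $r_I>r_0$, then $\int_J|\langle A_Iv,w\rangle|\,dt\lesssim\|v\|_{I,J}\|w\|_{I,J}$.
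\end{lemma}

\begin{proof}
Consider a point of $\Gamma\cap\operatorname{supp}\psi_I^n$, so that $d\ge r/2$. We claim that there are distinct $j,l\in\{2,\dots,2n-1\}$ with $|\xi_j-\xi_1|\ge12b$ and $|\xi_l-\xi_{2n}|\ge12b$. Otherwise, either one of the two sets of eligible indices is empty, or they are the same singleton. In each case, all frequencies but one lie within $24b$ of a single point. The equation of $\Gamma$ places the last one within $48nb$ of that point. This contradicts $d\ge r/2$ if $R$ is large.

Insert $1=\sum_\zeta\pi_\zeta$ in every slot of $\Lambda_{\psi_I^n}(v,U,\dots,U,w)$. There are $O(1)$ nonzero terms. By the claim, each has distinct $j,l$ for which $(\zeta_1,\zeta_j)$ and $(\zeta_{2n},\zeta_l)$ occur in \eqref{semi}. By Fourier inversion of $\psi_I^n$, such a term is the integral of the product of its factors, evaluated at $x+y_1,\dots,x+y_{2n}$, against a kernel bounded by $CW(y_1)\cdots W(y_{2n})$. We bound the factors outside these two pairs in $L^\infty$ by \eqref{ap}. The Cauchy--Schwarz inequality in $(t,x,y)$ and the bound $W*W\lesssim W$ finish the proof.
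\end{proof}

\noindent
\textbf{The block flow.} Let $\Omega\subset\R$ be open and of finite measure. Its components are its \emph{blocks}. The \emph{saturation} of a set is its union with all the blocks that it meets. A tile is \emph{inner} if $I^*\subset\Omega$, and there are finitely many inner tiles. We denote by $\Out(\Omega)$ the set of tiles that are not inner and have $r_I>r_0$.

The operator $A_\Omega=\sum_{I\text{ inner}}A_I$ is bounded, self-adjoint and norm continuous in $t$. On $J=[t_0,t_1]$, let $\cU(t)$ be the unitary propagator of
\[
(i\p_t+\p_x^2+A_\Omega)w=0,\qquad \cU(t_0)=1.
\]
Each inner $A_I$ acts within one block. Hence $\cU(t)$ commutes with bounded multipliers that are constant on blocks, and it agrees with the free flow at frequencies outside $\Omega$.

An \emph{$\Omega$-wave} is a solution of $(i\p_t+\p_x^2+A_{\Omega'})w=0$ with $\|w\|_{L^2}=1$, where $\Omega'\supset\Omega$ is any open set of finite measure. If $v$ is either $U$ or an $\Omega$-wave, then
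\begin{equation}\label{forced}
(i\p_t+\p_x^2+A_\Omega)v=-f,\qquad f=\sum_{I\in\mathcal F}A_Iv+g,\qquad \|f\|_{L^2}\lesssim1,\quad\|g\|_{L^2}\lesssim r_0,
\end{equation}
for some $\mathcal F\subset\Out(\Omega)$. Indeed, by \eqref{young}, any sum of distinct $A_I$ has norm $O(1)$. By bounded overlap, it has norm $O(r_0)$ if all its tiles have scale $r_0$. For $v=U$ we also use \eqref{tiles}.

Let $\cS(\Omega)$ be the set of real multipliers $S$ with $|S|\le1$ that are affine on each block. One of them is $S_0$, which equals $(\xi-\xi_B)/|B|$ on the block $B$ with center $\xi_B$ and vanishes outside $\Omega$. We say that $\Omega$ is \emph{$\kappa$-admissible on $J$} if:
\begin{enumerate}[label=(A\arabic*)]
\item $\rho_t(Q)\le\kappa|Q|$ for all $t\in J$ and all bounded intervals $Q\not\subset\Omega$;
\item $\sum_{I\in\Out(\Omega)}\|Sw\|_{I,J}^2\le\kappa$ for all $\Omega$-waves $w$ and all $S\in\cS(\Omega)$.
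\end{enumerate}
Enlarging $\Omega$ shrinks $\Out(\Omega)$, $\cS(\Omega)$ and the class of $\Omega$-waves. Consequently, if $J$ is divided into intervals $J_1,\dots,J_M$ and $\Omega_j$ is $\kappa$-admissible on $J_j$ for each $j$, then
\begin{equation}\label{union}
\Omega_1\cup\dots\cup\Omega_M\ \text{ is $M\kappa$-admissible on }J.
\end{equation}

\section{Estimates for admissible sets}\label{s3}

Throughout this section, $\Omega$ is $\kappa$-admissible on $J=[t_0,t_1]$, with $\kappa\le\eta^{1/2}$. A tile $I=(a,r)$ is called \emph{coarse} if every block meeting $I^*$ has length at most $b=r/R$. For such a tile and $\zeta$ as in \eqref{semi}, the saturation $Q_\zeta$ of $[\zeta-b,\zeta+b]$ lies in $[\zeta-2b,\zeta+2b]\subset I^*$.

\medskip\noindent
\textbf{A bilinear estimate.} On coarse tiles, the block flow obeys the same bilinear estimate as the free flow, uniformly in the length of $J$.

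\begin{lemma}\label{bil}
Let $I=(a,r)$ be coarse, let $(\zeta,\zeta')$ occur in \eqref{semi}, and let $S\in\cS(\Omega)$. For all $\phi_1,\phi_2\in L^2$,
\[
\int_J\iint|\pi_\zeta S\,\cU\phi_1(x)|^2|\pi_{\zeta'}\cU\phi_2(x')|^2W(x-x')\,dx\,dx'\,dt\lesssim\frac1r\|P_{Q_\zeta}\phi_1\|_{L^2}^2\|P_{Q_{\zeta'}}\phi_2\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
\emph{Commutator bounds.} For a block $B$ with $|B|\le b$, let $A_B=\sum_{I'^*\subset B}A_{I'}$. We first show that
\begin{equation}\label{comm}
\|[x,A_B]\|\lesssim\kappa|B|,\qquad\|[x,[x,A_B]]\|\lesssim\kappa L.
\end{equation}
Let $\Psi=\sum_{I'^*\subset B}\psi_{I'}^n$ and $\p=\p_{\xi_1}+\p_{\xi_{2n}}$. Since $\p$ is tangent to $\Gamma$, we have $[x,A_\Psi]=iA_{\p\Psi}$. In particular, both commutators act within $B$.

Since $d<r_1$ on the support of $\Psi$, we may write $\p^j\Psi=\sum_{I'}\psi^n_{I'}\p^j\Psi$ for $j=1,2$, with the sum over all tiles. A point where $\p^j\Psi\neq0$ lies in the support of a symbol included in $\Psi$ and in the support of one not included. Thus a tile $I'=(a',r')$ contributes only if $r'\lesssim|B|$ and $a'$ is within $O(r')$ of an endpoint of $B$. There are $O(1)$ such tiles at each scale. The endpoints of $B$ are not in $\Omega$, so by \eqref{young} and (A1) each tile contributes an operator of norm $O(\kappa r'^{\,2-j})$. Summing over the scales gives \eqref{comm}.

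\emph{Reductions.} We may assume that $\wh\phi_1$ and $\wh\phi_2$ are supported in $Q_\zeta$ and $Q_{\zeta'}$, respectively. The multipliers $\pi_\zeta,\pi_{\zeta'}$ can then be dropped by Minkowski's inequality. Indeed, their kernels are $O(r(1+r|y|)^{-3})$, and $W(z+y)\lesssim(1+r|y|)^2W(z)$.

Next, $S=\alpha+\alpha'S_0$, where $\alpha,\alpha'$ are bounded by $2$ and constant on blocks, and so commute with $\cU$. Since $|S_0|\le1/2$, we have $S_0=\int k(z)e^{izS_0}dz$ for a fixed $k\in L^1$. It therefore suffices to estimate
\[
V=\big(e^{izS_0}\cU\phi_1\big)\otimes\cU\phi_2
\]
uniformly in $z\in\R$. Conjugation by $e^{izS_0}$ translates each $A_B$ in space, which preserves \eqref{comm}.

\emph{A positive commutator.} Suppose that $\zeta>\zeta'$ and put $X=x-x'$; in the other case, change the sign of $X$. Choose a smooth $\omega_1$ equal to $\xi^2$ on $[\zeta-2b,\zeta+2b]$, with $0\le\omega_1''\le2$ and with $\omega_1''$ supported in $[\zeta-3b,\zeta+3b]$. Choose $\omega_2$ in the same way for $\zeta'$. Then $iV_t=HV$, where
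\[
H=\omega_1(-i\p_x)-A^{(1)}+\omega_2(-i\p_{x'})-A^{(2)}.
\]
Here $A^{(1)}$ and $A^{(2)}$ act in $x$ and $x'$, respectively, and are orthogonal sums of translates of operators $A_B$ with $|B|\le b$. We have $\inf\omega_1'-\sup\omega_2'\ge8b$. By \eqref{comm}, the bounded self-adjoint operator $\cV=i[H,X]$ therefore satisfies
\[
\cV\ge4b,\qquad\|[\cV,X]\|\le5.
\]

For $s>0$, let $Z_s=(X-is)^{-1}$. Then $i[H,Z_s]=-Z_s\cV Z_s$ and $[\cV,Z_s]=-Z_s[\cV,X]Z_s$. Replacing $Z_s\cV Z_s$ by $\frac12(Z_s^2\cV+\cV Z_s^2)$, we get
\[
\frac d{dt}\langle(\re Z_s)V,V\rangle\ge-\re\langle\cV(\re Z_s^2)V,V\rangle-\frac5s\|Z_sV\|^2.
\]
We integrate this in $s$, using
\[
\int_s^\infty\re Z_{s'}\,ds'=\arctan(X/s),\qquad-\int_s^\infty\re Z_{s'}^2\,ds'=sZ_s^*Z_s.
\]
Commuting $\cV$ with $Z_s^*$ costs at most $5\|Z_sV\|^2$, and we arrive at
\[
\frac d{dt}\langle\arctan(X/s)V,V\rangle\ge(4bs-5)\|Z_sV\|^2-5\int_s^\infty\|Z_{s'}V\|^2\frac{ds'}{s'}.
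\]
Let $Y(s)=s\int_J\|Z_sV\|^2dt$, which is at most $|J|\|V\|^2/s$. Integration over $J$ gives
\[
4bY(s)\le\pi\|V\|^2+\frac{10}s\sup_{s'\ge s}Y(s').
\]
Taking the supremum over $s\ge5/b$, we find $Y(5/b)\le\pi\|V\|^2/(2b)$. For $s=5/b$, the weight $s/(X^2+s^2)$ is comparable to $W(X)$. This proves the lemma.
\end{proof}

\noindent
\textbf{The error density.} Let $v$ be $U$ or an $\Omega$-wave, with $f$ as in \eqref{forced}. For a dyadic subinterval $J'$ of $J$, of generation $l(J')\ge0$, and for $S\in\{1,S_0\}$, put
\[
\Delta^S_{J'}=i\int_{J'}\cU(t)^{-1}Sf(t)\,dt.
\]
Thus $\Delta^1_{J'}$ is the increment of $\cU^{-1}v$ over $J'$. If $J'$ is the left half of its parent, let $J'_+$ be the right half. Taking these intervals to be half-open, the binary expansion of $t\in[t_0,t_1)$ gives
\begin{equation}\label{RM}
v(t)=\cU(t)\Big(v(t_0)+\sum_{J'\text{ left half}}\mathbf 1_{J'_+}(t)\,\Delta^1_{J'}\Big).
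\end{equation}
The \emph{error density} $e_v$ is obtained from the function
\[
\sum_{S\in\{1,S_0\}}\sum_{J'}(1+l(J'))^2\,\big|\wh{\Delta^S_{J'}}\big|^2
\]
by replacing it on each block by its average there. This averaging does not change integrals over saturated sets.

\begin{proposition}\label{err}
The error density has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item We have $e_v\le e_*+\sum_{I\in\Out(\Omega)}e_I$, where all terms are nonnegative, $e_I$ vanishes outside the saturation of $I^*$, and
\[
e_I(\R)\la\kappa\|v\|_{I,J}^2,\qquad e_*(\R)\lesssim r_0^2|J|^2.
\]
\item For every saturated set $E$ and all $t\in J$, $\rho_t(E)\lesssim(\rho_{t_0}+e_U)(E)$.
\item For every coarse tile $I$ and every $S\in\cS(\Omega)$,
\[
\|Sv\|_{I,J}^2\lesssim r_I^{-1}\,\big(|\wh v(t_0)|^2+e_v\big)(I^*)\,(\rho_{t_0}+e_U)(I^*).
\]
\item If $h\ge0$ is bounded, compactly supported and affine on each block, then
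\[
\int h\rho_{t_1}\le\int h\,\big(\rho_{t_0}+\kappa\eta+C_1\eta^{-1}e_U\big),
\]
where $C_1$ is an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $I\in\Out(\Omega)$, $S\in\{1,S_0\}$, and let $J'\subset J$ be any interval. Testing against a unit vector $\phi$, and applying Lemma \ref{multi} and (A2) to $S\,\cU\phi$, we obtain
\begin{equation}\label{duh}
\Big\|\int_{J'}\cU^{-1}SA_Iv\,dt\Big\|_{L^2}\lesssim\kappa^{1/2}\|v\|_{I,J'}.
\end{equation}
The Fourier transform of this integral vanishes outside the saturation of $I^*$. Each frequency belongs to $O(L)$ of these saturations, because an interval $I^*\not\subset\Omega$ that meets a block contains one of its endpoints.

For the generations $l\le4\log_2r_1$, we use the Cauchy--Schwarz inequality to separate the contributions of the tiles, at the cost of a factor $O(L)$. Let $e_I$ collect the block averages of the contributions of $I$. The bound on $e_I(\R)$ follows from \eqref{duh} and the additivity of \eqref{semi}. Everything else is placed in $e_*$. The term $g$ contributes at most $C\sum_l(1+l)^22^{-l}r_0^2|J|^2$. The later generations contribute at most $C\sum_{l>4\log_2r_1}(1+l)^22^{-l}|J|^2$. Both sums are $O(r_0^2|J|^2)$.

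(ii) The projection $P_E$ commutes with $\cU$, and at each time the sum in \eqref{RM} has at most one term of each generation. The Cauchy--Schwarz inequality with $\sum_l(1+l)^{-2}<\infty$ gives the claim.

(iii) Insert \eqref{RM} for both $v$ and $U$ in \eqref{semi}, counting the initial values as generation zero. For a fixed pair of generations, the time intervals $J'_+\cap J''_+$ are disjoint. Lemma \ref{bil} bounds the square of the contribution of this pair by
\[
\frac C{r_I}\sum_{J'}\|P_{Q_\zeta}\Delta^1_{J'}(v)\|_{L^2}^2\sum_{J''}\|P_{Q_{\zeta'}}\Delta^1_{J''}(U)\|_{L^2}^2.
\]
We sum over the generations as in (ii), and use that $Q_\zeta,Q_{\zeta'}$ are saturated subsets of $I^*$.

(iv) Let $B$ be a block, $S\in\{1,S_0\}$, and $\psi=\psi^n_I$ with $I^*\subset B$. By symmetry,
\[
\langle A_\psi U,SU\rangle=\tfrac1n\Lambda_{\psi\sum_{j\text{ even}}S(\xi_j)}(U,\dots,U).
\]
Its complex conjugate is the same expression with odd $j$. The two sums agree on $\Gamma\cap B^{2n}$, since $S$ is affine on $B$. Thus the expression is real: the inner interactions conserve the mass and momentum of each block. By \eqref{forced},
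\[
\frac d{dt}\int_BS\rho_t=2\re\langle i\,\cU^{-1}Sf,P_B\,\cU^{-1}U\rangle.
\]
Inserting \eqref{RM} and integrating, we get
\[
\int_BS(\rho_{t_1}-\rho_{t_0})=2\re\Big(\langle\Delta^S_J,P_BU(t_0)\rangle+\sum_{J'\text{ left half}}\langle\Delta^S_{J'_+},P_B\Delta^1_{J'}\rangle\Big).
\]
The right side is at most $2e_U(B)^{1/2}(\rho_{t_0}(B)+e_U(B))^{1/2}$ in absolute value.

On $B$ we have $h=\alpha+\alpha'S_0$, and $|\alpha'|\le2\alpha$ because $h\ge0$. Also $\rho_{t_0}(B)\le\kappa|B|$, by (A1) applied to the closure of $B$. Hence
\[
\int_Bh(\rho_{t_1}-\rho_{t_0})\le\alpha\big(\eta\rho_{t_0}(B)+C_1\eta^{-1}e_U(B)\big)\le\int_Bh\,\big(\kappa\eta+C_1\eta^{-1}e_U\big).
\]
In the last step we used that $e_U$ is constant on $B$ and that $\int_Bh=\alpha|B|$.

Almost everywhere outside $\Omega$, we have $\rho_{t_1}^{1/2}\le\rho_{t_0}^{1/2}+e_U^{1/2}$. There we also have $\rho_{t_0}\le\kappa$, by (A1) and Lebesgue differentiation. So $\rho_{t_1}\le\rho_{t_0}+\kappa\eta+2\eta^{-1}e_U$ outside $\Omega$, which completes the proof.
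\end{proof}

\section{Closeness estimates for long times}\label{s4}

\noindent
\textbf{Confinement of the blocks.} For a locally integrable $m\ge0$ and $\lambda>0$, let $\mathcal O(m,\lambda)$ be the union of all bounded open intervals $Q$ with $m(Q)>\lambda|Q|$. We use two elementary facts:
\begin{equation}\label{HL}
\begin{aligned}
m(Q)&\le\lambda|Q|&&\text{for every bounded interval }Q\not\subset\mathcal O(m,\lambda),\\
m(B)&\ge\tfrac\lambda2|B|&&\text{for every component $B$ of }\mathcal O(m,\lambda).
\end{aligned}
\end{equation}
For the second, cover a compact subinterval of $B$ by finitely many of the defining intervals, with overlap at most two. In particular, $\mathcal O(m,\lambda)$ has finite measure if $m\in L^1$.

The next lemma concerns repeated rearrangements that preserve mass and momentum within dense blocks. Its conclusion does not depend on the number of steps.

\begin{lemma}\label{stab}
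Let $\varrho_0,\dots,\varrho_M\ge0$ be locally integrable, and let $\Omega_1,\dots,\Omega_M$ be open sets of finite measure. Suppose that, for each $j\ge1$,
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item $\varrho_{j-1}(B)\ge3\lambda|B|$ for every block $B$ of $\Omega_j$;
\item $\int h\varrho_j\le\int h\varrho_{j-1}$ for every bounded, compactly supported $h\ge0$ that is affine on each block of $\Omega_j$.
\end{enumerate}
Then $\Omega_1\cup\dots\cup\Omega_M\subset\mathcal O(\varrho_0,\lambda)$.
\end{lemma}

\begin{proof}
Fix $a\notin\mathcal O(\varrho_0,\lambda)$, and consider the nonnegative convex functions
\[
\Phi_j(y)=\int_a^y(y-\xi)\varrho_j(\xi)\,d\xi,\qquad\Pi(y)=\tfrac\lambda2(y-a)^2.
\]
By \eqref{HL}, $\Phi_0\le\Pi$. It suffices to show that $\Phi_{j-1}\le\Pi$ implies both $a\notin\Omega_j$ and $\Phi_j\le\Pi$.

The function $D=\Pi-\Phi_{j-1}$ satisfies $D\ge0$ and $D''\le\lambda$ on $\R$. Hence $(D')^2\le2\lambda D$. On a block $B=(y_1,y_2)$ of $\Omega_j$, hypothesis (i) gives $D'(y_1)-D'(y_2)\ge2\lambda|B|$. It follows that
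\begin{equation}\label{noc}
\text{no $c\in B$ satisfies }D(y_l)\le\tfrac\lambda2(y_l-c)^2\text{ for both }l=1,2.
\end{equation}
Indeed, such a point would give $|D'(y_1)|+|D'(y_2)|\le\lambda|B|$. Since $D\le\Pi$, \eqref{noc} shows that $a\notin B$. Thus $a\notin\Omega_j$.

If $y\notin\Omega_j$, the function equal to $|y-\xi|$ between $a$ and $y$, and to zero elsewhere, is allowed in (ii). So $\Phi_j(y)\le\Phi_{j-1}(y)\le\Pi(y)$. On a block $B=(y_1,y_2)$, convexity then gives $\Phi_j\le\ell$, where $\ell$ is the affine function agreeing with $\Phi_{j-1}$ at $y_1$ and $y_2$. The quadratic $\Pi-\ell$ equals $D\ge0$ at these two points. A negative minimum of $\Pi-\ell$ at some $c\in B$ would contradict \eqref{noc}. Hence $\Phi_j\le\ell\le\Pi$ on $B$.
\end{proof}

\noindent
\textbf{Induction on the time scale.} Put $M=\lfloor\eta^{-1/2}\rfloor$ and $\lambda_k=\eta L^{-3k-1}$. In the next statement, the implicit constants and the required smallness of $\ve$ may also depend on $k$.

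\begin{proposition}\label{ind}
Let $k\ge0$ be a fixed integer, and let $J\subset[0,T]$ be an interval with left endpoint $t_0$ and $|J|\le M^kr_0^2$. There are an open set $\Omega$ of finite measure and a sum of nonnegative functions $\sigma=\sigma_*+\sum_{I\in\Out(\Omega)}\sigma_I$ such that:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=9mm]
\item $\Omega$ is $\eta$-admissible on $J$;
\item $\|U\|_{I,J}\le\eta r_I^{1/2}$ for all $I\in\Out(\Omega)$, and $\sum_{I\in\Out(\Omega)}r_I^{1/2}\|U\|_{I,J}\la\ve^2$;
\item $\sigma_I$ vanishes outside the saturation of $I^*$, $\sigma_I(\R)\la\|U\|_{I,J}^2$, and $\sigma_*(\R)\la r_0|J|$;
\item $(\rho_{t_0}+\sigma)(B)\ge\lambda_k|B|$ for every block $B$ of $\Omega$.
\end{enumerate}
\end{proposition}

We note that the two bounds in (b) imply
\begin{equation}\label{sq}
\sum_{I\in\Out(\Omega)}\|U\|_{I,J}^2\la\eta\ve^2.
\end{equation}

\begin{proof}
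\emph{The case $k=0$.} Let $\mathcal N=G(|U|^2)U$, and set
\[
\sigma=\sigma_*=\Big(\int_J|\wh{\mathcal N}|\,dt\Big)^2,\qquad m=\rho_{t_0}+\sigma_*,\qquad\Omega=\mathcal O(m,\eta/2).
\]
Then $\sigma_*(\R)\lesssim\ve^6|J|^2$, and $\rho_t\le2m$ on $J$ by Duhamel's formula. With \eqref{HL}, this gives (A1), (c) and (d). Since $\|\pi_{\zeta'}U\|_{L^\infty}^2\lesssim r_Im(I^*)$, we have
\[
\|v\|_{I,J}^2\lesssim r_I\,m(I^*)\int_J\|P_{I^*}v(t)\|_{L^2}^2\,dt.
\]
For $v=Sw$, the sum over all tiles is $O(\ve^2r_1|J|)$, which gives (A2). For $v=U$, we get $\|U\|_{I,J}\lesssim r_0r_I^{1/2}m(I^*)$. This gives (b), because $r_0r_I\le1$ and $m(\R)\lesssim\ve^2$.

\emph{From $k$ to $k+1$.} Divide $J$ into $M$ equal intervals $J_j=[t_{j-1},t_j]$. Let $\Omega_j$ and $\sigma^j$ be given by the induction hypothesis on $J_j$. By \eqref{union}, the set $\Omega_\cup=\bigcup_j\Omega_j$ is $\eta^{1/2}$-admissible on $J$. Let $e^j$ be the error density of $U$ for $(\Omega_j,J_j)$, and let $e$ be the one for $(\Omega_\cup,J)$.

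By (c) and Proposition \ref{err}(i), we can write
\[
\sum_{j=1}^M\big(\sigma^j+C_1\eta^{-1}e^j\big)+e\le\wt\sigma:=\wt\sigma_*+\sum_{r_I>r_0}\wt\sigma_I,
\]
where $\wt\sigma_I\ge0$ vanishes outside the $\Omega_\cup$-saturation of $I^*$. The factor $\eta^{-1}$ is offset by $\kappa=\eta$ in the bound for $e^j_I$, and by $r_0T\le\eta$ in the bound for $e^j_*$. Using (b), we find
\begin{equation}\label{sig}
\wt\sigma_*(\R)\la r_0|J|,\qquad
\wt\sigma_I(\R)\la\sum_{j:\,I\in\Out(\Omega_j)}\|U\|_{I,J_j}^2\le\min\big\{\|U\|_{I,J}^2,\ \eta^{3/2}r_I\big\}.
\end{equation}
Put $m=\rho_{t_0}+\wt\sigma$. By \eqref{sq} on each $J_j$, we have $\wt\sigma(\R)\la M\eta\ve^2+r_0T$. Hence $m(\R)\le2\ve^2$.

\emph{Step 1: the old blocks are confined.} Set
\[
\varrho_j=\rho_{t_j}+\sum_{l=1}^M\sigma^l+\sum_{l>j}\big(\eta^2+C_1\eta^{-1}e^l\big).
\]
By (d) and Proposition \ref{err}(iv), Lemma \ref{stab} applies with $\lambda=\lambda_k/3$. Since $\varrho_0\le m+\eta^{3/2}$ and $\eta^{3/2}\le\lambda_k/12$, we conclude that
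\[
\Omega_\cup\subset\mathcal O(m,\lambda_k/4).
\]

\emph{Step 2: the new set.} Now put $\lambda=\lambda_kL^{-2}$ and $\Omega=\mathcal O(m,\lambda)\supset\Omega_\cup$. Let $Q\not\subset\Omega$ be a bounded interval, and let $B$ be a component of $\mathcal O(m,\lambda_k/4)$ that meets $Q$. By \eqref{HL},
\[
\tfrac18\lambda_k|B|\le m(B\cup Q)\le\lambda(|B|+|Q|).
\]
Thus all blocks of $\Omega_\cup$ that meet $Q$ have length $O(L^{-2}|Q|)$. In particular, the $\Omega_\cup$-saturation of $Q$ is an interval of length at most $3|Q|$, not contained in $\Omega$. Proposition \ref{err}(ii) for $\Omega_\cup$ gives $\rho_t(Q)\lesssim\lambda|Q|$, which proves (A1).

The same length bound shows that every $I\in\Out(\Omega)$ is coarse for $\Omega_\cup$. Such a tile also satisfies $m(I^*)\le10\lambda r_I$. By Proposition \ref{err}(iii),
\[
r_I^{1/2}\|U\|_{I,J}\lesssim m(I^*)\lesssim\lambda r_I.
\]
This proves (b), since $\sum_Im(I^*)\lesssim L\ve^2$.

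Let $w$ be an $\Omega$-wave and let $S\in\cS(\Omega)$. Then $w$ is an $\Omega_\cup$-wave and $S\in\cS(\Omega_\cup)$. By Proposition \ref{err}(i) and (A2) for $\Omega_\cup$, the error density of $w$ for $(\Omega_\cup,J)$ satisfies $e_w(\R)\la\eta$, so $e_w(\R)\le1$. Proposition \ref{err}(iii) now gives
\[
\sum_{I\in\Out(\Omega)}\|Sw\|_{I,J}^2\lesssim\lambda\sum_I\big(|\wh w(t_0)|^2+e_w\big)(I^*)\lesssim\lambda L\le\eta/L.
\]
This proves (A2), and hence (a).

\emph{Step 3: removal of the inner errors.} Define $\sigma=\wt\sigma_*+\sum_{I\in\Out(\Omega)}\wt\sigma_I$. Then (c) follows from \eqref{sig}. Each discarded $\wt\sigma_I$ has $I^*\subset\Omega$, and it vanishes outside the block of $\Omega$ containing $I^*$. For a block $B$ of $\Omega$, \eqref{sig} therefore gives
\[
(\wt\sigma-\sigma)(B)\la\eta^{3/2}\sum_{I^*\subset B}r_I\la\eta^{3/2}|B|.
\]
For small $\ve$, the left side is thus at most $\lambda|B|/4$. On the other hand, $m(B)\ge\lambda|B|/2$ by \eqref{HL}. Hence $(\rho_{t_0}+\sigma)(B)\ge\lambda|B|/4\ge\lambda_{k+1}|B|$, which is (d).
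\end{proof}

\noindent
\textbf{Proofs of the closeness theorems.}

\begin{proof}[Proof of Theorem \ref{lin}]
Choose $k=k(N,\theta)$ so that $M^kr_0^2\ge T$ for small $\ve$, and apply Proposition \ref{ind} to $J=[0,T]$. By (c) and \eqref{sq}, $\sigma(\R)\le\ve^2$. Summing (d) over the blocks gives $|\Omega|\la\ve^2/\eta$.

Let $D_t=e^{it\xi^2}\wh U(t)-\wh U_0$. Outside $\Omega$, this is the Fourier transform of $i\int_0^t\cU^{-1}f\,dt'$, with $f$ as in \eqref{forced}. By \eqref{duh}, on $\R\setminus\Omega$ we therefore have
\[
D_t=\sum_{I\in\Out(\Omega)}D_{t,I}+O_{L^2}(r_0T),\qquad\operatorname{supp}D_{t,I}\subset I^*,\qquad\|D_{t,I}\|_{L^2}\lesssim\eta^{1/2}\|U\|_{I,J}.
\]
The intervals $I^*$ have overlap $O(L)$, so \eqref{sq} gives $\|D_t\|_{L^2(\R\setminus\Omega)}\la\eta\ve$.

For the $L^1$ bound, we apply the Cauchy--Schwarz inequality in three regions. The set $\Omega$ contributes at most $2\ve|\Omega|^{1/2}\la\ve^2\eta^{-1/2}$. The region $|\xi|>\ve^{-2}$ contributes $O(\ve^2)$, by the $H^1$ bound \eqref{ap}. By (b), the rest of the line contributes at most
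\[
C\eta^{1/2}\sum_{I\in\Out(\Omega)}r_I^{1/2}\|U\|_{I,J}+C\ve^{-1}r_0T\la\ve^2.
\]
Since $\eta=\ve^\theta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{lin} to $u$, with $3\theta/4$ in place of $\theta$ and a constant multiple of $\ve$ in place of $\ve$. If $F$ is smooth near zero, apply it to $U$ as well.

If instead $p\ge2$, then $\|G(|U|^2)U\|_{H^1}\lesssim\ve\|U\|_{L^\infty}^4$. The $L^4_tL^\infty_x$ Strichartz estimate \cite{Caz} and a continuity argument give $\|U\|_{L^4(\R;L^\infty)}\lesssim\ve$. Hence $\|U(t)-e^{it\p_x^2}U_0\|_{H^1}\lesssim\ve^5$ for all $t$, and the conclusions of Theorem \ref{lin} hold for $U$ with $\Omega=\emptyset$.

Let $E$ be the union of the two exceptional sets. The last assertion of the theorem follows from the triangle inequality. Furthermore,
\[
\|\wh u_0-\wh U_0\|_{L^1}\lesssim\|u_0-U_0\|_{L^2}^{1/2}\|u_0-U_0\|_{H^1}^{1/2}\lesssim\ve^2.
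\]
So $\|u(t)-U(t)\|_{L^\infty}\le\|\wh u(t)-\wh U(t)\|_{L^1}\lesssim\ve^{2-\theta/2}$ for $0\le t\le\ve^{-N}$, where we use Theorem \ref{lin} with $N+1$ to absorb the constant multiple of $\ve$. Interpolation with $\|u(t)-U(t)\|_{L^2}\lesssim\ve$ gives \eqref{new}.
\end{proof}

\section{Bright solitons and optimality of the estimates}\label{s5}

Let $\sQ(y)=\sqrt2\operatorname{sech}y$, so that $\sQ''-\sQ+\sQ^3=0$, and let $\mathcal E(V)=\int(|V_y|^2-\frac12|V|^4)\,dy$. We recall the coercivity estimate of Weinstein \cite{Wein}. If $V\in H^1$ is even, $\|V\|_{L^2}=\|\sQ\|_{L^2}$, and $\operatorname{dist}(V):=\inf_\vartheta\|V-e^{i\vartheta}\sQ\|_{H^1}$ is sufficiently small, then
\begin{equation}\label{coer}
\mathcal E(V)-\mathcal E(\sQ)\ge c\operatorname{dist}(V)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
After normalization, $G(s)=s+\beta s^k+o(s^k)$ with a new $\beta\ne0$. Put $a=\ve^2$ and take $u_0=U_0=a\sQ(ax)$, whose $H^1$ norm is $O(\ve)$. With $y=ax$ and $\tau=a^2t$, we have $u=ae^{i\tau}\sQ(y)$ and $U=aV(y,\tau)$, where
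\[
iV_\tau+V_{yy}+G_a(|V|^2)V=0,\qquad V(0)=\sQ,\qquad G_a(s)=a^{-2}G(a^2s).
\]
Since $|U|\le1$, we have $|G_a(|V|^2)|\lesssim|V|^2$. Conservation of mass and energy then bounds $V$ in $H^1$, uniformly in $a$ and $\tau$. For bounded $s$,
\[
G_a(s)=s+\delta(\beta+o(1))s^k\quad\text{as }a\to0,\qquad\delta=a^{2k-2}.
\]
We also have $\|u-U\|_{L^q}=\ve^{2-2/q}\|V-e^{i\tau}\sQ\|_{L^q}$. By H\"older's inequality, it suffices to find $\tau\lesssim1/\delta$ for which
\[
z(\tau):=\langle V(\tau)-e^{i\tau}\sQ,\sQ\rangle\quad\text{satisfies}\quad|z(\tau)|\gtrsim1.
\]

\emph{The case $k=1$.} Here $z(0)=0$ and $z'(0)=i\beta\int\sQ^4+o(1)$. Since $V$ is bounded in $H^1$ and $V_\tau$ is bounded in $H^{-1}$, we have $\|V(\tau)-\sQ\|_{L^2}\lesssim\tau^{1/2}$. The equation then gives $|z'(\tau)-z'(0)|\lesssim\tau^{1/2}$ for $\tau\le1$. A small fixed $\tau>0$ therefore has the required property.

\emph{The case $k\ge2$.} Now $\delta\to0$. The solution $V$ is even, and energy conservation gives $|\mathcal E(V)-\mathcal E(\sQ)|\lesssim\delta\operatorname{dist}(V)$. By \eqref{coer} and continuity, $\operatorname{dist}(V(\tau))\lesssim\delta$ for all $\tau$.

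Let $\sQ_\omega(y)=\sqrt\omega\,\sQ(\sqrt\omega y)$ and $Z=\p_\omega\sQ_\omega|_{\omega=1}$. Differentiating the equation for $\sQ_\omega$, and the integrals $\int\sQ_\omega^2=4\omega^{1/2}$ and $\int\sQ_\omega^{2k+2}=C\omega^{k+1/2}$, we find
\[
Z''-Z+3\sQ^2Z=\sQ,\qquad\langle\sQ,Z\rangle=1,\qquad\langle\sQ^{2k+1},Z\rangle>0.
\]
Let $\vartheta(\tau)$ be the continuous argument of $\langle V,Z\rangle$ with $\vartheta(0)=0$, and write $V=e^{i\vartheta}(\sQ+h)$. Then $\|h\|_{H^1}\lesssim\delta$, and $\langle\sQ+h,Z\rangle=1+O(\delta)$ is real. Uniformly in $\tau$, the equation gives
\begin{align*}
(\vartheta'-1)\langle\sQ+h,Z\rangle&=\re\big\langle(\sQ+h)''-(\sQ+h)+G_a(|\sQ+h|^2)(\sQ+h),Z\big\rangle\\
&=\langle\re h,\sQ\rangle+\delta\beta\langle\sQ^{2k+1},Z\rangle+o(\delta).
\end{align*}
By mass conservation, $2\langle\re h,\sQ\rangle=-\|h\|_{L^2}^2=O(\delta^2)$. Thus $\vartheta'-1$ has a fixed sign and size comparable to $\delta$. At some $\tau\lesssim1/\delta$ we have $|\vartheta(\tau)-\tau|=\pi$, and then $|z(\tau)|=2\|\sQ\|_{L^2}^2+O(\delta)$.

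In both cases $t=\tau/a^2\lesssim a^{-2k}=\ve^{-4k}$, as claimed.
\end{proof}

\end{document}
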